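\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\newcommand{\wl}{\ensuremath{2\text{-}\mathrm{WL}}\xspace}
\newcommand{\kwl}{\ensuremath{k\text{-}\mathrm{WL}}\xspace}
\newcommand{\algt}[1]{\mathrm{WL}_2(#1)}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fpm}{\mathbb{F}_p^\times}
\newcommand{\baru}{{\bar u}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Weisfeiler-Leman Algorithm and\\ Vertex-Transitivity: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhlbr\"uck, K\"obler, Ponomarenko, and Verbitsky determined how much the $k$-dimensional Weisfeiler-Leman algorithm (\kwl) reveals about vertex-transitivity of an $n$-vertex graph in two cases. If $n$ is prime, this property can be read off from the colorings that \wl computes for the graph and its vertex-individualized copies. If $16$ divides $n$, dimension $\Omega(\sqrt n)$ is necessary. We give short proofs of both results. In the first, an argument about degrees of polynomials over $\fp$ replaces the theory of Schur rings and cyclotomic schemes. In the second, an independence number replaces the analysis of isomorphisms between uncolored Cai-F\"urer-Immerman graphs.
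\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm (\kwl) colors the $k$-tuples of vertices of a graph in an isomorphism-invariant way. It goes back to \cite{WL68} and is usually studied as an isomorphism test. Fuhlbr\"uck, K\"obler, Ponomarenko, and Verbitsky \cite{FKPV} asked what the coloring says about a single graph and, in particular, whether it shows that the graph is vertex-transitive. Their answer has a positive and a negative part. We prove both in full by simpler means.

\paragraph{Prime order.}
The main result of \cite{FKPV}, restated here as Theorem~\ref{thm:p}, characterizes the vertex-transitive graphs on $p$ vertices, $p$ prime, by the outdegrees of the color classes that \wl produces before and after individualization of a vertex. The original proof imports three results:
\begin{itemize}
\item Alspach's description of the automorphism groups of circulant graphs of prime order \cite{Alspach73};
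\item the schurity of association schemes of prime order with a transitive automorphism group \cite[Theorem 4.5.1]{CP19};
\item the schurity of one-point extensions of cyclotomic schemes, due to Evdokimov and Ponomarenko \cite{EP03} (see \cite[Theorem 4.4.14]{CP19}).
\end{itemize}
The last one carries most of the difficulty, and it remains the tool used for such questions; see, e.g., \cite{CRP26}. The closest later work is that of Kluge \cite{Kluge22}. By a linear-algebraic analysis of color refinement, he showed that individualizing two vertices suffices to separate all vertices of a non-trivial circulant graph of prime order.

We use none of these results. Their place is taken by Lemma~\ref{lem:key}: an equitable partition of a non-trivial circulant graph on $\fp$ having $\{0\}$ as a cell is the partition into level sets of a monomial. This statement is close to Kluge's, and our contribution is its half-page proof. The functions $\fp\to\fp$ constant on the cells are closed under multiplication, which adds degrees, and under the Laplacian of the graph, which subtracts a fixed number from the degree. These two rules determine the partition. The method is adapted from proofs of Burnside's theorem on permutation groups of prime degree. Wielandt \cite{Wielandt69} works with a ring of invariant functions on $\fp$, and M\"uller \cite{Mueller05} uses the first non-vanishing power sum of the connection set, with the same bound on its index as ours.

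For the converse implication we keep two counting steps from \cite{FKPV}, the second of which originates in \cite{MP12}, but we need no coherent configurations and only one of the three conditions in the theorem. The only group-theoretic input to the whole proof is Cauchy's theorem.

\paragraph{Order divisible by 16.}
The negative result, Theorem~\ref{thm:vt}, rests on the construction of Cai, F\"urer, and Immerman (CFI) \cite{CFI92}. As in \cite{FKPV}, where the idea is credited to Evdokimov, we take a CFI pair $A,B$ and compare the disjoint unions $A+A$ and $A+B$. Much of the original proof is devoted to showing that $A\not\cong B$ even without vertex colors. This step disappears if one uses the variant of the construction due to Atserias et al.\ \cite{AMRSSV19}, in which $A$ and $B$ have different independence numbers. We also replace the dihedral templates and the expansion bound for vertex-transitive graphs by a circulant graph containing a grid. Indistinguishability is proved directly, by the argument of \cite{CFI92} in the form suggested by its connection to tree-width \cite{DR07,ST93}. The constants improve as a side effect. For the linear lower bound we quote, as \cite{FKPV} does, the existence of cubic Cayley expanders.

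\section{Notation and definitions}

Graphs are finite, simple, and undirected. We write $V(G)$ and $E(G)$ for the vertices and edges of $G$, $\aut(G)$ for its automorphism group, and $G+H$ for a disjoint union. A partition of $V(G)$ is \emph{discrete} if all its cells are singletons. It is \emph{equitable} if, for any cells $X$ and $Y$, all vertices of $X$ have equally many neighbors in~$Y$.

\paragraph{Circulant graphs.}
For a set $Z=-Z$ of non-zero residues modulo $q$, the graph $\cay(\mathbb Z_q,Z)$ has vertex set $\mathbb Z_q$, and $x,y$ are adjacent if $y-x\in Z$. For a prime $p$ we identify $\mathbb Z_p$ with the field~$\fp$.

\paragraph{The Weisfeiler-Leman algorithm.}
Let $k\ge2$, and let $G$ be a graph on the vertex set $V$, possibly with colored vertices. The initial color $c^0(\baru)$ of $\baru\in V^k$ records the colors of the entries of $\baru$ and the equalities and adjacencies among them. Subsequent colors are the multisets
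\begin{equation}\label{eq:refine}
c^{t+1}(\baru)=\{\!\!\{\,(c^t(\baru_1^w),\dots,c^t(\baru_k^w)) : w\in V\,\}\!\!\},
\end{equation}
where $\baru_i^w$ is $\baru$ with the $i$-th entry replaced by $w$. Each round refines the preceding one, and \kwl outputs the coloring $c$ at which the partition of $V^k$ stops changing. This coloring is invariant under automorphisms, and refining the vertex coloring of $G$ refines $c$. Two graphs are \emph{indistinguishable} by \kwl if they have the same multiset of colors in every round. By $1$-WL we mean ordinary color refinement.

For $k=2$, the fact that $c$ is not refined further means the following.
\begin{itemize}
\item[(S)] If $c(x,y)=c(x',y')$, then there is a bijection $w\mapsto w'$ of $V$ such that $c(x,w)=c(x',w')$ and $c(w,y)=c(w',y')$ for all~$w$.
\end{itemize}

\section{Graphs of prime order}

We view the output $c$ of \wl on $G$ as a colored complete digraph $\algt G$, in which a vertex $x$ has color $c(x,x)$. The arcs $(x,y)$, $x\ne y$, of any one color form a \emph{constituent digraph}. By (S), all tails of its arcs have the same outdegree in it, which is called the \emph{outdegree} of the constituent. The graph $G_u$ is $G$ with the vertex $u$ given a color of its own.

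\begin{theorem}[{\cite[Theorem 3.1]{FKPV}}]\label{thm:p}
Let $G$ be a graph of prime order $p$ that is neither complete nor empty. For $G$ to be vertex-transitive, it is necessary and sufficient that the following hold.
\begin{enumerate}
\item The vertices of $\algt G$ all have the same color.
\item The constituent digraphs of $\algt G$ have a common outdegree $d$, so that their number is $\frac{p-1}d$.
\item For each vertex $u$, precisely $\frac{p-1}d$ constituent digraphs of $\algt{G_u}$ are of outdegree $d$, and the remaining ones are of outdegree~$1$.
\end{enumerate}
\end{theorem}

The proof, in Subsection~\ref{ss:proof-p}, combines the two lemmas of the next subsection.

\subsection{Equitable partitions}

\begin{lemma}\label{lem:key}
Suppose that $G=\cay(\fp,Z)$ is neither complete nor empty. If an equitable partition of $G$ has $\{0\}$ as a cell, then its other cells are the cosets of a subgroup of~$\fpm$.
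\end{lemma}

\begin{proof}
A graph and its complement have the same equitable partitions, so we may assume that $1\le|Z|\le(p-1)/2$. Identify the functions $\fp\to\fp$ with the polynomials of degree less than $p$, and let $W$ be the space of functions that are constant on every cell. It contains the constants and the indicator $1-x^{p-1}$ of $\{0\}$, and it is closed under pointwise multiplication. Since the partition is equitable, $W$ is also invariant under the operator
\[
(Lg)(x)=\sum_{z\in Z}\bigl(g(x+z)-g(x)\bigr).
\]

Put $\sigma_j=\sum_{z\in Z}z^j$. The Vandermonde matrix $(z^j)_{z\in Z,\,1\le j\le|Z|}$ is non-singular, so $\sigma_1,\dots,\sigma_{|Z|}$ are not all zero. If $m\ge1$ is the least index with $\sigma_m\ne0$, we therefore have $2m<p$. Now
\[
Lx^i=\sum_{j=m}^{i}\binom ij\sigma_j\,x^{i-j},
\]
and $\binom im\ne0$ in $\fp$ for $m\le i<p$. Hence $L$ lowers every degree $i\ge m$ by exactly~$m$.

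Choose a non-constant $f\in W$ of least degree $e$, normalized to be monic with $f(0)=0$. Applying $L$ and multiplying by $f$, we see that the set $D$ of degrees of non-zero members of $W$ obeys two rules:
\begin{itemize}
\item[(a)] if $i\in D$ and $i\ge m$, then $i-m\in D$;
\item[(b)] if $i\in D$ and $i+e<p$, then $i+e\in D$.
\end{itemize}

We claim that $e$ divides every element of $D$. By (a) and the minimality of $e$, we have $e\le m$. Take $i\in D$ with $i<m$, and add $e$ repeatedly until a number $i'\ge m$ is first reached. As $i'<m+e\le 2m<p$, the rules give $i'-m\in D$. This number is less than $e$, so it is $0$. Thus $i\equiv m\pmod e$. The case $i=0$ shows that $e$ divides $m$. Hence $e$ divides all elements of $D$ below $m$ and, by (a), all the others.

By cancelling leading terms, we can now write every member of $W$ as a linear combination of the powers $f^j$ with $je<p$. In particular, $x^{p-1}=\sum_j a_jf^j$ as polynomials. Setting $x=0$ gives $a_0=0$. So $f$ divides $x^{p-1}$, that is, $f=x^e$. Two points lie in the same cell exactly when no member of $W$ separates them. The cells are therefore the level sets of $x^e$, namely $\{0\}$ and the cosets of $\{a\in\fpm: a^e=1\}$.
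\end{proof}

To apply this to \wl, let $c$ be its output on any vertex-colored graph. The \emph{row} of a vertex $x$ is the partition of the vertices $y$ according to the value of $c(x,y)$. Its cells are $\{x\}$ and the non-empty out-neighborhoods of $x$ in the constituent digraphs. The color classes of vertices are called \emph{fibers}. The next lemma collects standard consequences of~(S).

\begin{lemma}\label{lem:rows}\hfill
\begin{enumerate}
\item Every row is an equitable partition.
\item The color $c(x,y)$ determines the fibers of $x$ and $y$.
\item If $\{v\}$ is a fiber and $X$ is another fiber, then $\{v\}\times X$ is a constituent digraph.
\item If the row of $x$ is discrete and $x'$ is in the fiber of $x$, then an automorphism takes $x$ to~$x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} If $c(x,y)=c(x,y')$, the bijection in (S) preserves each cell of the row of $x$ and maps the neighbors of $y$ onto those of~$y'$.

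\textit{2.} Loops and non-loops have different colors. Hence in (S) the choice $w=x$ forces $w'=x'$, and $w=y$ forces $w'=y'$.

\textit{3.} For $y,y'\in X$, apply (S) to $(y,y)$ and $(y',y')$. It gives a vertex $v'$ with $c(v,y)=c(v',y')$, and $v'=v$ by Part~2. So all arcs in $\{v\}\times X$ have one color. By Part~2, no other arc has it.

\textit{4.} Applied to $(x,x)$ and $(x',x')$, (S) gives a bijection $\phi$ with $c(x,w)=c(x',\phi(w))$ for all $w$; in particular, $\phi(x)=x'$. There is only one such bijection because the row of $x$ is discrete. Hence, for any $y$, the bijection that (S) provides for $(x,y)$ and $(x',\phi(y))$ is again $\phi$. Thus $c(w,y)=c(\phi(w),\phi(y))$ for all $w$ and $y$, and $\phi$ is an automorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}\label{ss:proof-p}

\paragraph{Necessity.}
Let $G$ be vertex-transitive. Condition~1 is immediate. Since $p$ divides $|\aut(G)|$, this group has an element of order $p$, which must be a $p$-cycle. We may thus assume that $G=\cay(\fp,Z)$. Note that $p$ is odd, as $G$ is neither complete nor empty. Let $c$ and $c_0$ be the outputs of \wl on $G$ and~$G_0$.

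By Lemmas~\ref{lem:rows}.1 and~\ref{lem:key}, the row of $0$ in $c$ consists of $\{0\}$ and the cosets of a subgroup $M$ of $\fpm$. As $c(x,y)=c(0,y-x)$, Condition~2 holds with $d=|M|$. Moreover, $d\ge2$ because $x\mapsto-x$ is an automorphism.

The set $Z$ is a union of cells of this row, so multiplication by any element of $M$ is an automorphism of $G_0$. Hence the row of $0$ in $c_0$, which refines the row of $0$ in $c$, coincides with it. It follows that the arcs leaving $0$ form $\frac{p-1}d$ constituent digraphs of $\algt{G_0}$, each of outdegree~$d$.

For $x\ne0$, the row of $x$ in $c_0$ is an equitable partition of $G$ with the cells $\{x\}$ and $\{0\}$. By Lemma~\ref{lem:key}, applied after translation by $-x$, all its cells other than $\{x\}$ have the same size. So this row is discrete, and all remaining constituent digraphs have outdegree~$1$. This proves Condition~3, the graphs $G_u$ being pairwise isomorphic.

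\paragraph{Sufficiency.}
We use only Condition~3. Fix a vertex $u$ and consider $\algt{G_u}$. By Lemma~\ref{lem:rows}.3 with $v=u$, each fiber has size $1$ or $d$. If all fibers were singletons, there would be $p(p-1)$ constituent digraphs, all of outdegree $1$, which violates Condition~3 for any $d$. Therefore $d\ge2$, and the number $a$ of singleton fibers satisfies $1\le a\le p-2$.

Lemma~\ref{lem:rows}.3 provides $a\cdot\frac{p-a}d$ constituent digraphs of outdegree $d$. Hence $a(p-a)\le p-1$, or $(a-1)(p-1-a)\le0$, which forces $a=1$. Thus there are $\frac{p-1}d$ fibers $X$ of size $d$, and the digraphs $\{u\}\times X$ account for all constituents of outdegree $d$. Consequently, the row of every $x\ne u$ is discrete. By Lemma~\ref{lem:rows}.4, each fiber lies within an orbit of~$\aut(G)$.

Let $O$ be such an orbit. It is a union of fibers, so $|O|\equiv1\pmod d$ if $u\in O$, and $|O|\equiv0\pmod d$ if $u\notin O$. This holds for every $u$, with the same $d\ge2$. Therefore no vertex lies outside $O$, and $G$ is vertex-transitive.\qed

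\section{Lower bounds on the dimension}

We turn to the negative result.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{FKPV}}]\label{thm:vt}
In each of the following cases there exist a vertex-transitive graph $G$ and a non-vertex-transitive graph $H$, both of order $n$, that are indistinguishable by \kwl for all $k$ in the given range:
\begin{enumerate}
\item $n$ is any multiple of $16$, and $k\le\frac14\sqrt n-2$;
\item $n$ belongs to a certain infinite set, and $k\le0.003\,n$.
\end{enumerate}
\end{theorem}

The ranges in \cite{FKPV} are $k\le0.01\sqrt n$ and $k\le0.001\,n$. Both are covered, since $1\le k\le0.01\sqrt n$ implies $\frac14\sqrt n\ge25k\ge k+2$.

\subsection{CFI graphs whose cells are cliques}

Let $F$ be a \emph{template} graph of minimum degree at least $2$, and let $E(v)$ be the set of edges at a vertex $v$. For $U\subseteq V(F)$, the graph $X(F,U)$ is defined as follows (cf.\ \cite{AMRSSV19}). Its vertices are the pairs $(v,x)$ with $v\in V(F)$ and $x\subseteq E(v)$, where $|x|$ is odd if $v\in U$ and even otherwise. Vertices $(v,x)$ and $(w,y)$ are adjacent if some edge in $E(v)\cap E(w)$ belongs to exactly one of $x$ and $y$. The vertices with first coordinate $v$ form a clique, the \emph{cell} of~$v$.

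For $T\subseteq E(F)$, let $\partial T$ be the set of vertices incident to an odd number of edges in $T$. With $\sd$ denoting symmetric difference, the map
\[
\tau_T(v,x)=\bigl(v,\;x\sd(T\cap E(v))\bigr)
\]
is an isomorphism from $X(F,U)$ to $X(F,U\sd\partial T)$.

\begin{lemma}\label{lem:AB}
Let $F$ be connected and vertex-transitive, and let $z\in V(F)$. Then $A=X(F,\emptyset)$ and $B=X(F,\{z\})$ are connected and non-isomorphic, and $A$ is vertex-transitive.
\end{lemma}

\begin{proof}
Both graphs are connected because the cells are cliques and the cells of adjacent vertices of $F$ are joined by an edge.

The vertices $(v,\emptyset)$ form an independent set of size $|V(F)|$ in $A$. An independent set of this size in $B$ would contain one vertex $(v,x_v)$ from each cell, and the sets $x_v$ would agree on all edges. Their union $T$ would satisfy $\partial T=\{z\}$, contrary to the handshake lemma. So $A\not\cong B$.

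The group $\aut(F)$ acts on $A$ and is transitive on the vertices $(v,\emptyset)$. It remains to map $(v,\emptyset)$ to a given vertex $(v,x)$. Every connected graph has a vertex that is not a cut vertex, so by transitivity $F-v$ is connected. Split $x$ into pairs of edges, complete each pair to a cycle by a path in $F-v$, and let $T$ be the symmetric difference of these cycles. Then $\partial T=\emptyset$ and $T\cap E(v)=x$, so $\tau_T$ is the required automorphism.
\end{proof}

The property of $F$ that defeats \kwl is the existence of a haven in the sense of Seymour and Thomas \cite{ST93}.

\begin{definition}
An \emph{$\ell$-haven} in $F$ assigns to each set $S$ of at most $\ell$ vertices a connected component $C(S)$ of $F-S$, so that $S\subseteq S'$ implies $C(S')\subseteq C(S)$.
\end{definition}

\begin{lemma}\label{lem:haven}
If $C$ is a $(k+1)$-haven in $F$ and $z\in C(\emptyset)$, then $G=X(F,\emptyset)$ and $H=X(F,\{z\})$ are indistinguishable by \kwl.
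\end{lemma}

\begin{proof}
Let $\baru$ be a tuple of at most $k+1$ vertices of $G$, and let $S$ be the set of their first coordinates. Call $\baru'$ \emph{linked} to $\baru$ if $\baru'=\tau_T(\baru)$ for some $T$ such that $\partial T=\{z\}\sd\{y\}$ with $y\in C(S)$. Since $y\notin S$, such a tuple $\baru'$ lies in $H$, and it has the same equalities and adjacencies as $\baru$. Linked tuples stay linked when entries are deleted or permuted. The empty tuple is linked to itself, via $T=\emptyset$ and $y=z$.

\medskip\noindent\textit{Claim.} If $\baru'$ is linked to $\baru$ and has length at most $k$, then there is a bijection $w\mapsto w'$ from $V(G)$ to $V(H)$ such that $(\baru',w')$ is linked to $(\baru,w)$ for all~$w$.

\medskip\noindent
Indeed, let $S$, $T$, and $y$ be as above. For each $v\in V(F)$, choose $y_v\in C(S\cup\{v\})\subseteq C(S)$ and a path $P_v$ from $y$ to $y_v$ inside $C(S)$. Put $T_v=T\sd E(P_v)$, so that $\partial T_v=\{z\}\sd\{y_v\}$. The path avoids $S$, whence $\tau_{T_v}(\baru)=\baru'$. As $y_v\ne v$, the map $\tau_{T_v}$ takes the cell of $v$ in $G$ bijectively to the cell of $v$ in $H$. Together, these maps of cells form the bijection we need.

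\medskip
Linked $k$-tuples have equal initial colors. If they have equal colors in round $t$, then the Claim matches the multisets in \eqref{eq:refine} term by term, so they have equal colors in round $t+1$. (For $k=1$ the Claim matches the neighbors of two linked vertices, with the same effect.) Finally, applying the Claim $k$ times, starting from the empty tuple, gives a bijection $V(G)^k\to V(H)^k$ that takes each tuple to a linked one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vt}}

Let $F$ be a connected vertex-transitive graph of degree $\Delta\ge2$ with an $\ell$-haven. With $A$ and $B$ as in Lemma~\ref{lem:AB}, set $G=A+A$ and $H=A+B$. These graphs have $n=2^\Delta|V(F)|$ vertices, and the lemma shows that $G$ is vertex-transitive while $H$ is not. Note that $G=X(F+F,\emptyset)$ and $H=X(F+F,\{z\})$. A haven in the copy of $F$ containing $z$ gives a haven in $F+F$, by ignoring the vertices of the other copy. By Lemma~\ref{lem:haven}, $G$ and $H$ are indistinguishable by \kwl for all $k\le\ell-1$. It remains to choose~$F$.

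\paragraph{Part 1.}
Let $n=16q$. If $q<9$, the range of $k$ is empty, and we can take the cycle $C_n$ and $C_3+C_{n-3}$. Otherwise, put $r=\lfloor\sqrt q\rfloor$ and
\[
F=\cay(\mathbb Z_q,\{\pm1,\pm r\}).
\]
This graph is connected and $4$-regular, and it contains an $r\times r$ grid on the vertices $i+jr$, $0\le i,j<r$. A set $S$ of fewer than $r$ vertices misses some row and some column of the grid. The union of all rows and columns missed by $S$ is connected; let $C(S)$ be the component of $F-S$ containing it. The union can only shrink as $S$ grows, so $C$ is an $(r-1)$-haven. We obtain indistinguishability for all $k\le r-2$, that is, for all integers $k\le\frac14\sqrt n-2$.

\paragraph{Part 2.}
We use the following known facts.

\begin{proposition}\label{prop:exp}\hfill
\begin{enumerate}
\item \textup{(Chiu \cite{Chiu92})} There are infinitely many connected $3$-regular Cayley graphs whose second largest eigenvalue $\lambda_2$ is at most $2\sqrt2$.
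\item \textup{(\cite[Theorem 2.4]{HLW06})} In a $\Delta$-regular graph, at least $\frac12(\Delta-\lambda_2)|Y|$ edges leave any set $Y$ containing at most half of the vertices.
\end{enumerate}
\end{proposition}

Let $F$ be one of Chiu's graphs, with $N$ vertices, so that $n=8N$. Suppose that $|S|\le N/37$ and that no component of $F-S$ has more than $N/2$ vertices. Every edge leaving a component ends in $S$, and $\frac12(3-2\sqrt2)>\frac1{12}$. Summing over the components, we get $3|S|>(N-|S|)/12$, a contradiction.

Thus, whenever $|S|\le N/37$, the graph $F-S$ has a component $C(S)$ with more than $N/2$ vertices. It is unique, so $C$ is a $\lfloor N/37\rfloor$-haven. We obtain indistinguishability for all $k\le n/296-1$, and this bound exceeds $0.003\,n$ for large~$n$.\qed

\section{Concluding discussion}

Our proof of Theorem~\ref{thm:p} shows that Condition~3 alone implies vertex-transitivity, and this direction does not use the primality of $p$. In the other direction, we found that the constituent digraphs of $\algt G$ are the orbits of the automorphisms $x\mapsto ax+b$, $a\in M$, on pairs of distinct vertices. This also yields \cite[Theorem 5.1]{FKPV}: a vertex-transitive graph of prime order is arc-transitive exactly when all pairs of adjacent vertices receive the same color.

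We have not treated the lower bound for arc-transitivity \cite[Theorem 5.2]{FKPV}. Turning cells into cliques creates edges of two kinds, so our graphs are not suited to that purpose.

\end{document}
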